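\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Db}{\mathfrak{Db}}
\newcommand{\Dbm}{\mathfrak{Db}^{\mathrm{mod}}}
\newcommand{\cHom}{\mathop{\mathcal{H}om}\nolimits}
\newcommand{\cExt}{\mathop{\mathcal{E}xt}\nolimits}
\newcommand{\ov}{\overline}
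\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\isom}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\lt}{(\!(t)\!)}
\newcommand{\pt}{[\![t]\!]}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reel}{Re}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Fp}{Fp}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{Supp}

\begin{document}

\title{Irregular nearby cycles, asymptotic expansions and Hermitian duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kashiwara's Hermitian duality commutes with formal completion along a smooth hypersurface, for all analytic holonomic $\cD$-modules. The isomorphism is given by complete asymptotic expansions of fibre integrals, whose coefficients are values of a nondegenerate pairing on Deligne's irregular nearby cycles. We also obtain the finiteness of these cycles in the analytic setting, and the compatibility with specialization in any codimension.
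\end{abstract}
\maketitle

\section*{Introduction}
Let $t$ be the projection of $X=Z\times\CC$ to $\CC$. C.~Sabbah showed in \cite[Theorem 3.8]{S02} that the Hermitian duality functor $C_X$ of M.~Kashiwara \cite{K} commutes, on regular holonomic modules, with the moderate nearby and vanishing cycle functors of $t$. He also showed that the isomorphism can be read from the leading terms of the Barlet--Maire expansions \cite{B82,BM} of fibre integrals, and he asked for such expansions, and such a description, without regularity \cite[Remark 1.1]{S02}. Since then, $C_X$ has been shown to preserve holonomicity (Theorem \ref{th:K} below), and T.~Mochizuki \cite{M15} has extended the compatibility with moderate cycles to holonomic modules by means of Beilinson's functors. To our knowledge, the expansions were known for arbitrary holonomic distributions only when $Z$ is a point \cite{S06}.

We answer the question in any dimension, and we strengthen the compatibility theorem itself. For every holonomic $\cD_X$-module $\cM$, asymptotic expansion in $t$ gives an isomorphism
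\[
\wh{C_X\cM}\isom\cHom_{\cD_X}(\cM,\wh\Db)
\]
(Theorem \ref{th:main}). The left side is a $\ov t$-adic completion, and $\wh\Db$ consists of formal series with oscillating exponentials, powers and logarithms, whose coefficients are distributions on $Z$. Moderate nearby cycles account only for the nonoscillating part. Every coefficient of the expansion is a value of a nondegenerate pairing on the irregular nearby cycles of P.~Deligne (Theorem \ref{th:exp}). This determines which exponentials, which exponents modulo $\ZZ$ and which highest powers of the logarithm occur (Corollary \ref{cor:barlet}).

The main tool is a Levelt--Turrittin decomposition which holds at every point of $Z$, without blowing up (Theorem \ref{th:LT}). It implies the finiteness of irregular nearby cycles conjectured in \cite[\S2.1]{S09}. That statement was proved by Deligne \cite{D} in the algebraic case, and by Sabbah \cite[Chapter 14]{S13} for supports of dimension two. The last section extends the compatibility theorem to submanifolds of any codimension.

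\section{Hermitian duality for holonomic modules}

\subsection{Notation}
Let $X$ be a complex manifold, $\ov X$ its conjugate and $\Db_X$ the sheaf of distributions on $X$. Except in \S\ref{sec:sp} and in the general statements of \S\ref{subsec:pair}, $X$ is a neighbourhood of $Z=Z\times\{0\}$ in $Z\times\CC$, with $\dim Z=n$, and sheaves on $X$ are considered as germs along $Z$. We put
\[
\theta=t\partial_t,\qquad\ov\theta=\ov t\partial_{\ov t},\qquad\cR=\cD_{X/\CC}.
\]
The sheaf of distributions with moderate growth along $Z$ is $\Dbm=\Db_X[t^{-1}]=\Db_X[\ov t{}^{-1}]$. A module is \emph{localized} if $t$ (or $\ov t$, on $\ov X$) acts bijectively on it.

A \emph{test form} is a compactly supported $C^\infty$ form $\varphi$ of maximal degree on an open subset of $Z$. For a distribution $u$ near $\supp\varphi\times\{0\}$, the \emph{fibre integral} $\langle u,\varphi\rangle$ is a germ of distribution at $0\in\CC$. Integrals along the fibres of a function $f:Z\to\CC$ correspond to distributions supported on the graph of $f$. We write $dA$ for the Lebesgue measure on $\CC$ and $\delta$ for the Dirac function relative to $dA$.

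\subsection{Pairings}\label{subsec:pair}
Put $C_X\cM=\cHom_{\cD_X}(\cM,\Db_X)$. The next theorem is due to Kashiwara \cite{K} in the regular case. For the general case, which rests on the resolution of turning points by Kedlaya and Mochizuki, see \cite[\S II.3]{S00}, \cite[\S4.4]{M11} and \cite[\S12.6]{S13}.

\begin{theorem}\label{th:K}
On any complex manifold, $C_X$ is an exact anti-equivalence from holonomic $\cD_X$-modules to holonomic $\cD_{\ov X}$-modules, and the evaluation map $\cM\to C_{\ov X}C_X\cM$ is an isomorphism.
\end{theorem}

From now on, $\cM$ is a holonomic $\cD_X$-module and $\cN$ is a holonomic $\cD_{\ov X}$-module. A \emph{pairing} is a $\cD_X\otimes_\CC\cD_{\ov X}$-linear map $S:\cM\otimes_\CC\cN\to\Db_X$. It defines morphisms $\cM\to C_{\ov X}\cN$ and $\cN\to C_X\cM$, whose kernels are the \emph{left} and \emph{right kernels} of $S$. It is \emph{nondegenerate} if these morphisms are bijective. As they are transposes of each other, Theorem \ref{th:K} shows that this holds as soon as both kernels vanish.

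A distribution $u$ is \emph{holonomic} if it is locally a solution of a holonomic system. By Theorem \ref{th:K}, the modules $\cD_Xu$ and $\cD_{\ov X}u$ are then holonomic. The pairing
\begin{equation}\label{eq:Su}
S_u:\cD_Xu\otimes_\CC\cD_{\ov X}u\longrightarrow\Db_X,\qquad Pu\otimes Qu\longmapsto PQu,
\end{equation}
has zero kernels, hence is nondegenerate.

A \emph{moderate pairing} is a pairing between localized modules with values in $\Dbm$. We call it nondegenerate if it is so outside $Z$. In that case, for \emph{any} holonomic $\cM_1$ with $\cM_1[t^{-1}]=\cM$, it is the localization of the tautological pairing between $\cM_1$ and $C_X\cM_1$. Indeed,
\[
\cN\longrightarrow\cHom_{\cD_X}(\cM_1,\Dbm)=(C_X\cM_1)[\ov t{}^{-1}]
\]
is a morphism of localized holonomic modules which is bijective outside $Z$, hence bijective.

\subsection{Review on moderate and irregular nearby cycles}\label{subsec:V}
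We order $\CC$ lexicographically by real and imaginary parts, and we use the decreasing convention for the Kashiwara--Malgrange filtration (our index $\beta$ is $-\alpha-1$ in \cite{S02}). Thus $V^\beta\cM$ consists of the germs $m$ such that
\begin{equation}\label{eq:b}
b(\theta)m\in t\,\cR[\theta]\,m
\end{equation}
for some nonzero polynomial $b$ whose roots are all $\geq\beta$. We use the following standard facts (see \cite{MM} or \cite[\S3.2]{S02}).

The $V^\beta\cM$ form an exhaustive filtration by $\cR[\theta]$-submodules, whose jumps lie locally in finitely many classes modulo $\ZZ$. The functor $\gr_V^\beta$ is exact, takes values in holonomic $\cD_Z$-modules, and carries the endomorphism $N=\theta-\beta$, which is nilpotent locally on $Z$. The operators $t$ and $\partial_t$ shift the filtration by $1$ and $-1$. For $\beta>-1$, we have $V^\beta\cM=V^\beta(\cM[t^{-1}])$, and $t:V^\beta\cM\to V^{\beta+1}\cM$ is bijective. The module $\cM$ is generated by $V^{-1}\cM$. The moderate nearby and vanishing cycles are
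\[
\psi^\beta\cM=\gr_V^\beta(\cM[t^{-1}]),\qquad\phi\cM=\gr_V^{-1}\cM,
\]
with the maps $\can=-\partial_t:\psi^0\cM\to\phi\cM$ and $\Var=t:\phi\cM\to\psi^0\cM$. There is a holonomic module $j_\dagger j^+\cM$, with the same localization as $\cM$, for which $\can$ is bijective. On $\ov X$ the same definitions are made with $\ov t$ and $\ov\theta$.

For $q\geq1$, let $X_q\to X$ be the ramification $t=\tau^q$, and let $\cM_q=\bigoplus_{j=0}^{q-1}\tau^j\otimes\cM[t^{-1}]$ be the localized inverse image. Then $\psi^\beta\cM$ is the $\ZZ/q\ZZ$-invariant part of $\psi^{q\beta}\cM_q$. For $g\in\cO_X[t^{-1}]$, let $e^{-g}\cM$ be the module of symbols $e^{-g}m$, $m\in\cM[t^{-1}]$, differentiated by the Leibniz rule, and define $t^{-\beta}\cM$ similarly. For $a\in t^{-1}\CC[t^{-1}]$ put
\[
\psi^{a,\beta}\cM=\psi^\beta(e^{-a}\cM),\qquad\psi^{a,\beta}\cN=\psi^\beta(e^{\ov a}\cN).
\]
The modules $\psi^{a,\beta}\cM_q$, for $q\geq1$ and $a\in\tau^{-1}\CC[\tau^{-1}]$, are the \emph{irregular nearby cycles} of $\cM$ (\cite{D}, \cite[\S2.1]{S09}). Let $I$ be the set of pairs $(a,\beta)$ with $a\in t^{-1}\CC[t^{-1}]$ and $0\leq\reel\beta<1$.

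A moderate pairing $S$ induces moderate pairings $S_q$ on $\cM_q\otimes\cN_q$, $e^{\ov g-g}S$ on $e^{-g}\cM\otimes e^{\ov g}\cN$, and $|t|^{-2\beta}S$ on $t^{-\beta}\cM\otimes\ov t{}^{-\beta}\cN$. Outside $Z$ they are locally isomorphic to $S$, so they are nondegenerate if $S$ is.

\section{Formal completion of a holonomic module}

In this section, $\cM$ is localized.

\subsection{Lattices}
A \emph{lattice} of $\cM$ is a locally finitely generated $\cR$-submodule $\cL$ such that $\cM=\bigcup_kt^{-k}\cL$ (compare \cite[\S7]{DGS}).

We recall some general properties of the Noetherian sheaf of filtered rings $\cR$ (see the appendices of \cite{Bj}). A finitely generated $\cR$-submodule of a coherent $\cD_X$-module is coherent. A coherent $\cR$-module has a characteristic variety in $T^*Z\times\CC$, whose codimension over a point of $X$ is the least $j$ such that $\cExt^j_\cR(\,\cdot\,,\cR)$ is nonzero at that point. On modules of dimension at most $d$, the $d$-dimensional characteristic cycle is additive.

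\begin{lemma}\label{lem:lattice}
Locally on $Z$, there is a lattice $\cL$ such that $\cL/t\cL$ is a holonomic $\cD_Z$-module.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the characteristic variety of $\cM$. The Liouville form vanishes on the smooth part of every analytic subset of $\Lambda$, so $t$ is locally constant on the analytic set $\{x\in X\mid dt(x)\in\Lambda\}$. Near a point of $Z$, this set is therefore contained in $Z$. If $\zeta_1,\dots,\zeta_n,\sigma$ are the symbols of $\partial_{z_1},\dots,\partial_{z_n},\partial_t$, this means that $t\sigma$ vanishes on $\Lambda\cap\{\zeta=0\}$.

Let $F$ be a good filtration of $\cM$. By the Nullstellensatz, $(t\sigma)^r\gr^F\cM\subset\sum_i\zeta_i\gr^F\cM$ for some $r$. For $k$ larger than some $k_0$ we have $\gr^F_k=\sigma^r\gr^F_{k-r}+\sum_i\zeta_i\gr^F_{k-1}$, whence
\[
t^rF_k\subset F_{k-1}+\textstyle\sum_i\partial_{z_i}F_{k-1}.
\]
Thus $\cL=\cR F_{k_0}$ is a lattice. Outside $Z$, we have $\cL=\cM$ and $F$ is good over $\cR$. The characteristic variety of $\cL$ there is the projection of $\Lambda$, and has dimension at most $n+1$.

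We may assume that $\cL$ is nonzero at the point considered; let $d$ be its dimension there. Since $t$ is central in $\cR$ and injective on $\cL$, additivity shows that $\cL/t\cL$ has dimension less than $d$. It remains to see that $d\leq n+1$. Otherwise, put $j=2n+1-d<n$. The coherent module $\cExt^j_\cR(\cL,\cR)$ is nonzero and supported on $Z$, so its germs are killed by powers of $t$. But $t$ is injective on it, because $\cExt^j_\cR(\cL/t\cL,\cR)=0$. This is a contradiction.
\end{proof}

Two lattices satisfy locally $t^c\cL\subset\cL'\subset t^{-c}\cL$ for some $c$. Hence every lattice has a holonomic reduction, and the sheaf
\[
\wh\cM=\varprojlim_k\cM/t^k\cL
\]
on $Z$ does not depend on $\cL$. Locally $\theta\cL\subset t^{-d}\cL$ for some $d$, so $\wh\cM$ is a $\cD_X$-module. The ring $\cR$ acts on it through the Taylor expansion $\cR\to\cD_Z\pt$. The completion of a module which is not localized is by definition that of its localization.

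\subsection{A Levelt--Turrittin decomposition}

\begin{definition}
We say that $\cM$ is \emph{split} on an open set $U\subset Z$ if there are a lattice $\cL$ on $U$, holonomic $\cD_U$-modules $\Psi^{a,\beta}$, $(a,\beta)\in I$, almost all zero and each with a nilpotent endomorphism $N$, and compatible $\cD_U[t]$-linear isomorphisms $\cL/t^k\cL\simeq\bigoplus\Psi^{a,\beta}[t]/(t^k)$, such that, under the resulting isomorphism,
\begin{equation}\label{eq:split}
\wh\cM\simeq\bigoplus_{(a,\beta)\in I}\Psi^{a,\beta}\lt,\qquad
\theta(\xi t^j)=\bigl(\theta(a)+\beta+j+N\bigr)\xi t^j\quad(\xi\in\Psi^{a,\beta}).
\end{equation}
\end{definition}

\begin{theorem}\label{th:LT}
For every point of $Z$ there are a neighbourhood $U$ and an integer $q_0$ such that $\cM_q$ is split on $U$ for every multiple $q$ of $q_0$. The finite set of those $a$ which occur, regarded as Puiseux polynomials in $t$, does not depend on $q$. If $\cM$ has a lattice stable by $\theta$, one can take $q_0=1$, and only $a=0$ occurs.
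\end{theorem}

We reduce to the classical theorem by means of the following result of M.~Takeuchi (\cite{T}, see \cite[Theorem 1.9.15]{EGNO}): \emph{an essentially small $\CC$-linear abelian category, whose objects have finite length and whose spaces of morphisms have finite dimension, is equivalent to the category of finite-dimensional comodules over a coalgebra.} If $B$ is the dual algebra, such a category has an exact and fully faithful functor $\omega$ to finite-dimensional $B$-modules, whose essential image is stable by subquotients.

\begin{proof}
\emph{First step: a category.} Choose a lattice $\cL$ near the point, and an open polydisc $U$ relatively compact in its domain. Let $\mathsf H$ be the category of holonomic $\cD_U$-modules whose characteristic variety has finitely many irreducible components. It is stable by coherent subquotients and by extensions. Its objects have finite length, by additivity of the characteristic cycle.

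If $\cK$ is a simple object, its endomorphisms form a division algebra, which embeds in the stalk of $\cHom_{\cD_U}(\cK,\cK)$ at any point of $\supp\cK$. This stalk has finite dimension by Kashiwara's constructibility theorem. By induction on the length, all spaces of morphisms in $\mathsf H$ have finite dimension. We thus get $B$ and $\omega$ as above.

Near the closure of $U$, the characteristic variety of $\cL/t\cL$ is the union of the conormal spaces of finitely many analytic sets. The smooth part of each of them meets $U$ in a relatively compact semianalytic set, which has finitely many connected components. Hence $\cL/t\cL$, and therefore each $t^j\cL/t^k\cL$, belongs to $\mathsf H$.

\emph{Second step: a differential module.} Put
\[
E_j=\varprojlim_k\omega(t^j\cL/t^k\cL),\qquad E=\bigcup_{j\in\ZZ}E_j.
\]
By exactness, $E_j/E_k=\omega(t^j\cL/t^k\cL)$, and $t:E_j\to E_{j+1}$ is bijective. So $E_0$ is a complete torsion-free $\CC\pt$-module with $\dim E_0/tE_0<\infty$, and is therefore free of finite rank. The maps $t^j\cL/t^k\cL\to t^{j-d}\cL/t^{k-d}\cL$ induced by $\theta$ are $\cD_U$-linear. They define a continuous operator $\theta$ on $E$ with $[\theta,t]=t$. Thus $E$ is a finite-dimensional differential module over $\CC\lt$, on which $B$ acts by $\CC\lt$-linear maps commuting with $\theta$.

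Replacing $\cM$ and $\cL$ by $\cM_q$ and $\bigoplus_{j<q}\tau^j\otimes\cL$ replaces $E$ by $\CC(\!(\tau)\!)\otimes E$. By the classical Levelt--Turrittin theorem, after any ramification of order divisible by some $q_0$ (we call the new variable $t$ again),
\[
E=\bigoplus_{(a,\beta)\in I}E^{a,\beta}\otimes_\CC\CC\lt,\qquad E^{a,\beta}=\bigcup_k\ker\bigl(\theta-\theta(a)-\beta\bigr)^k.
\]
The $a$ which occur do not depend on the ramification. If $\theta\cL\subset\cL$, then $\theta E_0\subset E_0$, so $E$ is regular: no ramification is needed and only $a=0$ occurs.

\emph{Third step: return to $\cD_U$-modules.} The finite-dimensional spaces $E^{a,\beta}$ are stable by $B$; let $H$ be their sum. Choose $c$ with $E_c\subset H\pt\subset E_{-c}$. The $B$-submodule $H\pt/E_c$ of $\omega(t^{-c}\cL/t^c\cL)$ is $\omega(\cL'/t^c\cL)$ for some $\cL'$ stable by $\cD_U[t]$. As $\cR=\cD_U[t]+t^{2c}\cR$, this $\cL'$ is a lattice, and we take it for $\cL$.

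Then $\omega(\cL/t^k\cL)=H[t]/(t^k)$ as $B[t]$-modules, compatibly in $k$. In particular $E^{a,\beta}=\omega(\Psi^{a,\beta})$ for a direct summand $\Psi^{a,\beta}$ of $\cL/t\cL$. Since $\omega$ is fully faithful, these identifications come from compatible isomorphisms $\cL/t^k\cL\simeq\bigoplus\Psi^{a,\beta}[t]/(t^k)$, and the $B$-linear endomorphism $\theta-\theta(a)-\beta$ of $E^{a,\beta}$ comes from a nilpotent endomorphism $N$ of $\Psi^{a,\beta}$. The formula for $\theta$ in \eqref{eq:split} is a family of equalities between morphisms of $\mathsf H$. It holds after applying $\omega$, hence it holds.
\end{proof}

\begin{proposition}\label{prop:psi}
If $\cM$ is split, then $\Psi^{a,\beta}$ is the generalized kernel of $\theta-\theta(a)-\beta$ on $\wh\cM$, and $(\Psi^{a,\beta},N)$ is canonically isomorphic to $(\psi^{a,\beta}\cM,N)$.
\end{proposition}

\begin{proof}
The operator $\theta-\theta(a)-\beta$ is bijective on $\Psi^{a',\beta'}\lt$ if $a'\neq a$, because its dominant part for the $t$-adic order is multiplication by $\theta(a'-a)$. On $\Psi^{a,\beta'}t^j$ it acts as $\beta'+j-\beta+N$. This gives the first assertion.

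For the second one we may assume $a=0$, by twisting. For $\gamma=\beta+j$, let $\pi_\gamma$ be the projection of $\wh\cM$ to $\Psi^{0,\beta}t^j$. We claim that, for any $\gamma_0\in\CC$,
\[
V^{\gamma_0}\cM=\{m\in\cM\mid\pi_\gamma m=0\text{ for all }\gamma<\gamma_0\}.
\]
As $\cM\to\cM/t^k\cL$ is onto for every $k$, the claim implies that $\pi_\beta$ induces an isomorphism $\gr_V^\beta\cM\simeq\Psi^{0,\beta}$, compatible with $N$.

Suppose that $m$ satisfies \eqref{eq:b} on a small open set, the roots of $b$ being $\geq\gamma_0$. If some $\pi_\gamma m$ is nonzero there, take the least such $\gamma$. Then $\pi_\gamma$ kills $t\cR[\theta]m$, so $b(\gamma+N)\pi_\gamma m=0$. Hence $b(\gamma)=0$ and $\gamma\geq\gamma_0$.

Conversely, suppose that $\pi_\gamma m=0$ for all $\gamma<\gamma_0$. Locally $t^k\cL\subset V^{\gamma_0}\cM$ for large $k$, so the map $\cM\to\cM/V^{\gamma_0}\cM$ extends to $\wh\cM$ and commutes with $\theta$. Its target is the direct sum of the generalized eigenspaces of $\theta$ for the eigenvalues $\gamma<\gamma_0$. The one for $\gamma$ is isomorphic to $\gr_V^\gamma\cM$, hence is locally killed by some $(\theta-\gamma)^e$. Now $\theta-\gamma$ is bijective on $\ker\pi_\gamma$, so $m\in(\theta-\gamma)^e\wh\cM$. All components of $m$ in $\cM/V^{\gamma_0}\cM$ are therefore zero.
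\end{proof}

We identify $\Psi^{a,\beta}$ with $\psi^{a,\beta}\cM$ from now on. Since $\psi^{a,\beta}\cM_q$ is a direct summand of $\psi^{a,q'\beta}\cM_{qq'}$, Theorem \ref{th:LT} and Proposition \ref{prop:psi} give the statement conjectured in \cite[\S2.1]{S09}.

\begin{corollary}\label{cor:finite}
Every compact subset of $Z$ has a neighbourhood on which only finitely many $a\in\bigcup_qt^{-1/q}\CC[t^{-1/q}]$ give nonzero irregular nearby cycles of $\cM$.\qed
\end{corollary}

\section{Hermitian duality and irregular nearby cycles}

The existence of a nondegenerate pairing on the moderate cycles of a holonomic module is known \cite{M15}. We need nondegeneracy for an explicit pairing, so we give a direct proof. The residue formula \eqref{eq:psiS} is Sabbah's (\cite[Proposition 4.18]{S02}, \cite[\S3.6]{S05}).

\subsection{The pairings on nearby and vanishing cycles}
Let $S$ be a pairing or a moderate pairing, and let $u=S(m,\mu)$. Locally $u$ has finite order. So $|t|^{2s}u$ is a distribution for $\reel s\gg0$, which depends only on the restriction of $u$ to $t\neq0$.

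\begin{lemma}\label{lem:mellin}
The family $|t|^{2s}u$ extends meromorphically to $s\in\CC$. If $m\in V^\beta\cM$ or $\mu\in V^\beta\cN$, its poles satisfy $-s-1\geq\beta$. If moreover $\beta>-1$ and $S$ takes values in $\Db_X$, its value at $s=0$ is $u$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $m$ satisfies \eqref{eq:b}. Multiplication by $t^j|t|^{2s}$ transforms $\theta$ into $\partial_tt-s-j-1$. So \eqref{eq:b} gives an operator $Q(s)\in\cD_X[s]$ such that
\[
b(-s-j-1)\,t^j|t|^{2s}u=Q(s+j)\bigl(t^{j+1}|t|^{2s}u\bigr)\qquad(j\in\NN,\ \reel s\gg0).
\]
Therefore
\[
\prod_{j=0}^{k-1}b(-s-j-1)\cdot|t|^{2s}u=Q(s)\cdots Q(s+k-1)\bigl(t^k|t|^{2s}u\bigr).
\]
If $u$ has order $\ell$, the right side is holomorphic for $2\reel s+k>\ell$. This proves the first two assertions. If $S$ takes values in $\Db_X$, the same identities hold with $s=0$ and $|t|^{2s}u$ replaced by $u$. For $\beta>-1$ the product does not vanish at $s=0$, and we conclude by taking $k>\ell$.
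\end{proof}

Let $\Fp$ denote the constant term of a Laurent series. For $m,\mu$ in the step $V^\beta$ of the localized modules, we set
\begin{equation}\label{eq:psiS}
\res_{s=-\beta-1}|t|^{2s}S(m,\mu)=\psi^\beta S([m],[\mu])\otimes\pi\delta.
\end{equation}
If $S$ takes values in $\Db_X$, we set, for $m\in V^{-1}\cM$ and $\mu\in V^{-1}\cN$,
\begin{equation}\label{eq:phiS}
\Fp_{s=0}|t|^{2s}S(m,\mu)-S(m,\mu)=\phi S([m],[\mu])\otimes\pi\delta.
\end{equation}
By Lemma \ref{lem:mellin}, the left sides depend only on the classes $[m],[\mu]$ in the graded modules. In particular they are killed by $t$ and $\ov t$, so they do have the form $v\otimes\pi\delta$ with $v\in\Db_Z$. Thus $\psi^\beta S$ and $\phi S$ are pairings on $Z$. They satisfy
\begin{equation}\label{eq:adj}
\begin{gathered}
\psi^\beta S(N\xi,\eta)=\psi^\beta S(\xi,N\eta),\\
\phi S(\can\xi,\eta)=\psi^0S(\xi,\Var\eta),\qquad
\phi S(\xi,\can\eta)=\psi^0S(\Var\xi,\eta).
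\end{gathered}
\end{equation}
For the first equality, note that $|t|^{2s}(\theta-\beta)u=(\partial_tt-s-\beta-1)|t|^{2s}u$ has the same residue at $-\beta-1$ as $-(s+\beta+1)|t|^{2s}u$, and that the same is true with $\ov\theta$. For the second one, take $m\in V^0\cM$ and $\mu\in V^{-1}\cN$, and apply $\Fp_{s=0}$ and Lemma \ref{lem:mellin} to
\[
|t|^{2s}(-\partial_tu)=-\partial_t\bigl(|t|^{2s}u\bigr)+s\,|t|^{2s-2}\,\ov tu.
\]
The third one is symmetric. Finally, we put $\psi^{a,\beta}S=\psi^\beta(e^{\ov a-a}S)$.

\subsection{Nondegeneracy}

\begin{theorem}\label{th:nondeg}
If $S$ is a nondegenerate moderate pairing, all the $\psi^\beta S$ are nondegenerate. If $S$ is a nondegenerate pairing, so is $\phi S$. In particular there are functorial isomorphisms
\[
\psi^{a,\beta}(C_X\cM)_q\isom C_Z\,\psi^{a,\beta}\cM_q,\qquad\phi\,C_X\cM\isom C_Z\,\phi\cM,
\]
under which $N$, $\can$, $\Var$ correspond to $C_Z(N)$, $C_Z(\Var)$, $C_Z(\can)$.
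\end{theorem}

\begin{proof}
By \S\ref{subsec:pair} and symmetry, it is enough to show that the left kernels vanish.

(a) Let $S$ be a nondegenerate pairing, and let $\xi$ be a germ in the left kernel of $\phi S$ with $\Var\xi=0$. We show that $\xi=0$. Since $V^{>0}\cM=tV^{>-1}\cM$, it has a representative $m$ with $tm=0$. For $\mu\in V^{-1}\cN$ we have $|t|^{2s}S(m,\mu)=0$, so \eqref{eq:phiS} gives $S(m,\mu)=0$. As $V^{-1}\cN$ generates $\cN$, we get $m=0$.

(b) Let $S$ be a nondegenerate moderate pairing. Twisting by $|t|^{-2\beta}$, we may assume $\beta=0$. By \S\ref{subsec:pair}, we may replace $S$ by the tautological pairing of $j_\dagger j^+\cM$, so that $\can$ is injective. The left kernel of $\psi^0S$ is stable by $N$. If it is nonzero, it contains a germ $\xi\neq0$ with $N\xi=0$. By \eqref{eq:adj}, $\can\xi$ lies in the left kernel of $\phi S$, and $\Var\can\xi=-N\xi=0$. Then $\can\xi=0$ by (a), a contradiction.

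(c) Let $S$ be a nondegenerate pairing and let $\xi$ be in the left kernel of $\phi S$. By \eqref{eq:adj}, $\Var\xi$ lies in the left kernel of $\psi^0S$, so it vanishes by (b). Hence $\xi=0$ by (a).

The last assertion follows from \eqref{eq:adj}, since ramification and twisting preserve nondegeneracy.
\end{proof}

The criterion of \cite[Corollary 3.12]{S02} fails for holonomic modules, even if irregular nearby cycles are used. Indeed, these all vanish for $e^{z/t}\cO_X[t^{-1}]$ (see \cite[\S2.1]{S09}), whose lattice $\cL=\cR e^{z/t}$ satisfies $t\cL=\cL$. The criterion is restored by letting the exponential depend on $z$.

\begin{corollary}
A pairing $S$ is nondegenerate near $Z$ if and only if $\phi S$ and all the pairings $\psi^\beta(e^{\ov g-g}S_q)$ are nondegenerate, where $\beta\in\CC$, $q\geq1$ and $g$ is a local section of $\cO_{X_q}[\tau^{-1}]$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{th:nondeg}. Conversely, by that theorem and exactness, the kernel and the cokernel of $\cM\to C_{\ov X}\cN$ are modules $\cK$ such that $\phi\cK$ and all $\psi^\beta(e^{-g}\cK_q)$ vanish. If such a $\cK$ is supported on $Z$, it is zero because $\phi\cK=0$. It thus suffices to find, for a localized module $\cK$ which is nonzero at some point of $Z$, a nonzero $\psi^\beta(e^{-g}\cK_q)$. By exactness we may pass to localized submodules.

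We may therefore assume that the support $W$ of $\cK$ is irreducible; it is not contained in $Z$. Near a generic point of $W\cap Z$, the set $W\smallsetminus Z$ is smooth and $\cK$ is there the direct image of a flat bundle. Moreover, each branch of $W$ has a smooth normalization on which $t=x^e$ for a coordinate $x$, and $\{x=0\}\to Z$ is an immersion. So the support of $\cK_e$ has a smooth component $W'$ transverse to $Z$. The sections supported on $W'$ form the direct image of a nonzero meromorphic flat bundle on $W'$ with poles along $W'\cap Z$.

At a generic point of this divisor, after a further ramification, the bundle is formally a direct sum of regular ones twisted by exponentials $e^{g_i}$, with $g_i$ meromorphic (the Levelt--Turrittin theorem with parameters, see \cite{Ma}). Nearby cycles are unchanged by formalization and commute with closed immersions, so any extension $g$ of $g_1$ to $X_q$ is suitable.
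\end{proof}

\section{Hermitian duality and complete asymptotic expansions}

\subsection{Functions of one variable}
Let $G$ be the ring of germs at $0$ of $C^\infty$ functions on $\CC^*$ all of whose derivatives have moderate growth. For $r\geq1$, let $G^r$ be the subspace of those whose derivatives of order $\leq r$ are $O(|t|^r)$. Elements of $G^r$ are of class $C^r$ near $0$, with zero $r$-jet at $0$. Differentiation, and multiplication by an element of $G$, are continuous for this filtration, so they act on $\wh G=\varprojlim G/G^r$. Put
\[
\lambda=\log|t|^2,\qquad e_{a,\beta,p}=e^{a-\ov a}\,|t|^{2\beta}\,\frac{\lambda^p}{p!}\qquad\bigl((a,\beta)\in I,\ p\in\NN\bigr).
\]
We consider series
\begin{equation}\label{eq:series}
\sum_{a,\beta,p,j,k}c^{a,\beta}_{p,j,k}\;t^j\,\ov t^k\,e_{a,\beta,p}
\end{equation}
in which $(a,\beta,p)$ runs over a finite set and the integers $j,k$ are bounded below. With complex coefficients, such a series converges in $\wh G$. If its sum is the image of $w\in G$, we call it an \emph{asymptotic expansion} of $w$ and use the sign $\sim$. This is the usual notion of an expansion which can be differentiated termwise to any order.

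For $w\in G$, let $\chi$ be a radial cut-off function with small support, equal to $1$ near $0$, and put $J_w(s)=\frac1\pi\int\chi\,w\,|t|^{2s}dA$ for $\reel s\gg0$. The next lemma is the Mellin transform argument of \cite{BM} and \cite{S06}.

\begin{lemma}\label{lem:unique}
If $w$ has the expansion \eqref{eq:series}, then $J_w$ is meromorphic on $\CC$, and its polar part at $s=-1$ is $\sum_p(-1)^pc^{0,0}_{p,0,0}(s+1)^{-p-1}$. Consequently, the coefficients of a series \eqref{eq:series} are determined by its sum in $\wh G$.
\end{lemma}

\begin{proof}
The transform of an element of $G^r$ is holomorphic for $2\reel s>-r-2$, so it suffices to treat a single term. Differentiating in $s$, we may assume $p=0$. Let $h_j=t^j\ov t^ke_{a,\beta,0}$. If $a=0$, then $J_{h_j}$ vanishes for $j\neq k$, and for $j=k$ it equals $(s+\beta+j+1)^{-1}$ up to an entire function.

If $a$ has a pole of order $d>0$, then $\theta h_{j+d}$ is a nonzero multiple of $h_j$ plus a combination of $h_{j+1},\dots,h_{j+d}$. Modulo entire functions we have $J_{\theta h}\equiv-(s+1)J_h$, so $J_{h_j}$ is congruent to a $\CC[s]$-combination of the $J_{h_{j'}}$ with $j'>j$. By iteration, $J_{h_j}$ is entire.

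For the last assertion, multiply a series with sum zero by $t^{-j}\ov t{}^{-k}e_{a,\beta,0}^{-1}$ and apply the first assertion to $w=0$.
\end{proof}

\begin{lemma}\label{lem:ker}
The generalized kernel of $\ov\theta$ on $\wh G$ is $\CC\lt[\lambda]$.
\end{lemma}

\begin{proof}
On $\CC\lt[\lambda]$, the operator $\ov\theta=\partial/\partial\lambda$ is onto and locally nilpotent. So it is enough to show that $\partial_{\ov t}w=0$ implies $w\in\CC\lt$. Multiplying by a power of $t$, we may assume that $w$ is zero modulo $G^1$. Let $w_r\in G^1$ represent $w$ modulo $G^{2r+1}$. It is of class $C^1$ near $0$, and $\partial_{\ov t}w_r\in G^{2r}$. By the Cauchy--Pompeiu formula, $w_r$ is of class $C^{2r}$. Its Taylor polynomial $T_r$ of degree $2r$ does not involve $\ov t$, and $w_r-T_r\in G^r$. Then $T_{r+1}-T_r$ is divisible by $t^r$, and $w=\lim T_r\in\CC\pt$.
\end{proof}

\subsection{The expansion of a pairing}
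Let $S:\cM\otimes\cN\to\Dbm$ be a moderate pairing, and let $\cL\subset\cM$ and $\cL'\subset\cN$ be lattices. The following lemma says that fibre integrals are continuous for the topologies which these lattices define.

\begin{lemma}\label{lem:cont}
For every point of $Z$ there are a neighbourhood $\Omega$ and integers $k_r$ with the following property. For all sections $m,\mu$ on an open subset of $\Omega$ and every test form $\varphi$ on that subset, $\langle S(m,\mu),\varphi\rangle$ belongs to $G$. It belongs to $G^r$ if $m\in t^i\cL$, $\mu\in\ov t{}^{i'}\cL'$ and $i+i'\geq k_r$.
\end{lemma}

\begin{proof}
Choose finitely many generators $m_\nu$ of $\cL$ and $\mu_{\nu'}$ of $\cL'$ on a product $\Omega\times\Delta$. After shrinking, there are $d\geq1$ and $\ell$ such that each $t^d\partial_tm_\nu$ is an $\cR$-combination of the generators on $\Omega\times\Delta$, and each $S(m_\nu,\mu_{\nu'})$ extends to a distribution of order $\leq\ell$ there.

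Take $m\in\cL$, $\mu\in\cL'$ and put $w=\langle S(m,\mu),\varphi\rangle$. By a partition of unity, we may assume that $m$ and $\mu$ are combinations of the generators, with coefficients in $\cR$ and in its conjugate, near $\supp\varphi\times\Delta'$ for some disc $\Delta'$. These coefficients contain no derivative in $t$ or $\ov t$. Transposing them onto $\varphi$, we see that $w$ extends to a distribution $w_0$ of order $\leq\ell$ on $\Delta'$.

By induction on $j$, the section $t^{dj}\partial_t^jm$ is a combination of the same kind on the same neighbourhood. So $t^{dj}\partial_t^jw_0$ agrees outside $0$ with a distribution of order $\leq\ell$. The difference has order $\leq\ell+j$, hence is killed by $t^{\ell+j+1}$. Put $c_j=(d+1)j+\ell+1$. Then $t^{c_j}\partial_t^jw_0$ has order $\leq\ell$ for all $j$, and by the Leibniz rule so has $\partial_t^j(t^{c_j}w_0)$.

A distribution of order $\leq\ell$ in the plane lies in the Sobolev space $H_{\mathrm{loc}}^{-\ell-2}$, and $\partial_t^j$ is elliptic. For $j=r+\ell+4$ it follows that $t^{c_j}w_0\in H^{r+2}_{\mathrm{loc}}(\Delta')\subset C^r(\Delta')$. Hence $w\in G$, and $t^i\ov t{}^{i'}w\in G^r$ as soon as $i+i'\geq c_j+2r$. This bound does not depend on $m$, $\mu$ or $\varphi$.
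\end{proof}

Suppose that $\cM$ and $\cN$ are split. With the convention of \S\ref{subsec:V}, $\ov\theta$ acts on $\psi^{a,\beta}\cN\subset\wh\cN$ as $-\ov\theta(\ov a)+\beta+N$. We write the images of sections $m$, $\mu$ in the completions as
\[
\sum_{a,\beta,j}m_j^{a,\beta}\,t^j,\qquad\sum_{a,\beta,k}\mu_k^{a,\beta}\,\ov t^k,\qquad m_j^{a,\beta}\in\psi^{a,\beta}\cM,\quad\mu_k^{a,\beta}\in\psi^{a,\beta}\cN.
\]

\begin{theorem}\label{th:exp}
If $\cM$ and $\cN$ are split, then for every test form $\varphi$ on the domain of $m$ and $\mu$,
\begin{equation}\label{eq:exp}
\langle S(m,\mu),\varphi\rangle\sim\sum_{a,\beta,p,j,k}\bigl\langle\psi^{a,\beta}S\bigl(N^pm_j^{a,\beta},\mu_k^{a,\beta}\bigr),\varphi\bigr\rangle\;t^j\,\ov t^k\,e_{a,\beta,p}.
\end{equation}
\end{theorem}

By Theorem \ref{th:LT}, this applies to any moderate pairing, locally on $Z$ and after a ramification.

\begin{proof}
We may assume that $\varphi$ is supported in an open set $\Omega$ as in Lemma \ref{lem:cont}. Let $\wh m$ and $\wh\mu$ be sections of $\wh\cM$ and $\wh\cN$ near $\supp\varphi$. Lift them locally to $\cM$ and $\cN$ modulo $t^k\cL$ and $\ov t^k\cL'$, and add up the corresponding fibre integrals with a partition of unity. By Lemma \ref{lem:cont}, for $k$ large the result modulo $G^r$ does not depend on the choices. We obtain $S_\varphi(\wh m,\wh\mu)\in\wh G$. The bilinear map $S_\varphi$ commutes with $t$, $\ov t$, $\theta$, $\ov\theta$, and has the continuity property of the lemma. It therefore suffices to compute $S_\varphi(\xi,\eta)$ for $\xi\in\psi^{a,\beta}\cM$ and $\eta\in\psi^{a',\beta'}\cN$.

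The element $w=e_{a',\beta',0}^{-1}\,S_\varphi(\xi,\eta)$ of $\wh G$ is killed by a power of $\ov\theta$ and by a power of
\[
T=\theta-\theta(a-a')-(\beta-\beta').
\]
By Lemma \ref{lem:ker}, it belongs to $\CC\lt[\lambda]$. If $a\neq a'$, then $T$ is injective on this space, as one sees on the term of lowest order in $t$. If $a=a'$, then $T$ acts on $t^j\CC[\lambda]$ as $j-\beta+\beta'+\partial/\partial\lambda$. Hence $w=0$ unless $(a,\beta)=(a',\beta')$, and in that case $w\in\CC[\lambda]$. Let $c_\varphi(\xi,\eta)$ then be the constant term of $w$. Replacing $\xi$ by $N\xi$ replaces $w$ by $\partial w/\partial\lambda$, so
\[
S_\varphi(\xi,\eta)=\sum_pc_\varphi(N^p\xi,\eta)\,e_{a,\beta,p}.
\]
This proves \eqref{eq:exp} with $c_\varphi$ in place of $\langle\psi^{a,\beta}S(\cdot,\cdot),\varphi\rangle$.

It remains to identify these two forms. By twisting we may assume $a=0$. By a partition of unity we may assume that $\xi$ and $\eta$ are the classes of sections $m\in V^\beta\cM$ and $\mu\in V^\beta\cN$. Then $m_0^{0,\beta}=\xi$ and $\mu_0^{0,\beta}=\eta$, by the proof of Proposition \ref{prop:psi}. So $c_\varphi(\xi,\eta)$ is the coefficient of $|t|^{2\beta}$ in the expansion of $v=\langle S(m,\mu),\varphi\rangle$. By Lemma \ref{lem:unique}, applied to $|t|^{-2\beta}v$, this coefficient is $\res_{s=-\beta-1}J_v(s)$. By \eqref{eq:psiS}, that residue is $\langle\psi^\beta S(\xi,\eta),\varphi\rangle$.
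\end{proof}

We deduce the holonomic form of \cite[Theorem 2.1]{S02}.

\begin{corollary}\label{cor:BM}
Let $u$ be a holonomic distribution near $Z$ and let $\varphi$ be a test form. After a ramification, $\langle u,\varphi\rangle$ has an expansion \eqref{eq:series}, whose coefficients are the values on $\varphi$ of holonomic distributions. The germ $\langle u,\varphi\rangle$ at $0\in\CC$ is a finite combination of holonomic distributions with $C^\infty$ coefficients.
\end{corollary}

\begin{proof}
For the first assertion, cover $\supp\varphi$ by finitely many open sets given by Theorem \ref{th:LT}, and apply Theorem \ref{th:exp} to the pairing \eqref{eq:Su} after a common ramification $t=\tau^q$.

Group the terms according to $j,k$ modulo $q$. By Borel's lemma, for $t\neq0$ we get $\langle u,\varphi\rangle=\sum_\nu g_\nu(t)h_\nu(\tau)+h(\tau)$, where the sum is finite, the $g_\nu$ are $C^\infty$, each $h_\nu$ has the form $\tau^j\ov\tau^ke_{a,\beta,p}(\tau)$, and $h$ is infinitely flat at $0$. Average over $\ZZ/q\ZZ$. The average of $h$ is a $C^\infty$ function of $t$. The average of $h_\nu$ has moderate growth and is killed by a nonzero operator of $\cD_{\CC,0}$, so any extension of it across $0$ is holonomic. The remaining difference is supported at $0$, hence is holonomic too.
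\end{proof}

\subsection{Compatibility with formal completion}
Let $\cA_1$ be the sheaf on $Z$ whose sections are locally formal series \eqref{eq:series} with coefficients in $\Db_Z$. Let $\cA_q$ be the same sheaf in the variable $\tau=t^{1/q}$, and put
\[
\wh\Db=\varinjlim_q\,(\cA_q)^{\ZZ/q\ZZ}.
\]
This is a $\cD_X\otimes_\CC\cD_{\ov X}$-module, on which functions act through their Taylor series in $t$ and $\ov t$. By Corollary \ref{cor:BM} and Lemma \ref{lem:unique}, every holonomic distribution has a well-defined expansion in $\wh\Db$.

\begin{theorem}\label{th:main}
For every holonomic $\cD_X$-module $\cM$, the map which sends a solution to its asymptotic expansion extends to a functorial isomorphism of $\cD_{\ov X}$-modules
\[
\wh{C_X\cM}\isom\cHom_{\cD_X}(\cM,\wh\Db).
\]
After a ramification which splits $\cM$ and $C_X\cM$, it is given by \eqref{eq:exp}, hence by the isomorphisms $\psi^{a,\beta}(C_X\cM)_q\simeq C_Z\psi^{a,\beta}\cM_q$ of Theorem \ref{th:nondeg}.
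\end{theorem}

\begin{proof}
The statement is local, and it involves only the nondegenerate moderate pairing $S$ between $\cM[t^{-1}]$ and $\cN=(C_X\cM)[\ov t{}^{-1}]$. So we assume $\cM$ localized.

Suppose first that $\cM$ and $\cN$ are split. The right side of \eqref{eq:exp}, with $\varphi$ omitted, defines a map $\wh\cM\otimes\wh\cN\to\cA_1$. It is linear over $\cD_Z\lt$ and over the conjugate ring. It commutes with $\theta$ by \eqref{eq:split}, and with $\ov\theta$ by \eqref{eq:adj}. We thus obtain $\wh\cN\to\cHom_{\cD_X}(\cM,\cA_1)$, and we show that this map is bijective.

Let $h:\cM\to\cA_1$ be a local $\cD_X$-linear morphism. After shrinking, it sends the generators of a lattice $\cL$, and hence all of $\cL$, to series in which $(a,\beta,p)$ lies in a fixed finite set and $j,k\geq-c$ for a fixed $c$. So $h$ is $t$-adically continuous. It extends uniquely to $\wh\cM$, and is determined by the restrictions of this extension to the $\psi^{a,\beta}\cM$.

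For $\xi\in\psi^{a,\beta}\cM$, the series $h(\xi)$ is killed by a power of $\theta-\theta(a)-\beta$. As in the proof of Proposition \ref{prop:psi}, it therefore involves only the monomials $\ov t^ke_{a,\beta,p}$. Let $h_k(\xi)$ be the coefficient of $\ov t^ke_{a,\beta,0}$. Then $h_k$ is a section of $C_Z\psi^{a,\beta}\cM$ and, since $h$ commutes with $\theta$,
\[
h(\xi)=\sum_{k\geq-c}\ \sum_ph_k(N^p\xi)\,\ov t^k\,e_{a,\beta,p}.
\]
By Theorem \ref{th:nondeg}, $h_k=\psi^{a,\beta}S(\,\cdot\,,\mu_k^{a,\beta})$ for a unique section $\mu_k^{a,\beta}$ of $\psi^{a,\beta}\cN$. Hence $\sum\mu_k^{a,\beta}\ov t^k$ is the unique preimage of $h$.

In general, this applies to $S_q$ for all sufficiently divisible $q$, and gives $\wh{\cN_q}\simeq\cHom_{\cD_{X_q}}(\cM_q,\cA_q)$. This isomorphism is $\ZZ/q\ZZ$-equivariant and compatible with further ramification, by uniqueness of expansions and continuity. Taking invariants, we get $\wh\cN\simeq\cHom_{\cD_X}(\cM,(\cA_q)^{\ZZ/q\ZZ})$. As $\cM$ is coherent, we may pass to the limit over $q$.
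\end{proof}

In particular, every formal solution of $\cM$ in $\wh\Db$ agrees, locally and to any prescribed order, with the expansion of a moderate distribution solution.

\subsection{Effective contribution of irregular nearby cycles}
D.~Barlet \cite{B84} showed that Jordan blocks of the monodromy of a function produce logarithmic terms in its fibre integrals. See \cite[\S4.4]{S02} for the formulation with nearby cycles, and \cite{DLY} for Hodge-theoretic refinements. The corresponding statement for an arbitrary holonomic distribution is the following.

\begin{corollary}\label{cor:barlet}
Let $u$ be a holonomic distribution near $z^o\in Z$, let $\cM=\cD_Xu$, and let $q$ be sufficiently divisible. For every small enough neighbourhood $\Omega$ of $z^o$ and all $a,\beta,p$, the following are equivalent:
\begin{enumerate}
\item $N^p\neq0$ on the stalk of $\psi^{a,\beta}\cM_q$ at $z^o$;
\item for some test form $\varphi$ on $\Omega$, the expansion of $\langle u,\varphi\rangle$ contains a term $\tau^j\ov\tau^ke_{a,\beta,p'}(\tau)$ with $p'\geq p$.
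\end{enumerate}
In particular, $\langle u,\varphi\rangle$ decreases rapidly as $t\to0$, for all $\varphi$ supported near $z^o$, if and only if all irregular nearby cycles of $\cD_Xu$ vanish at $z^o$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:exp} to $S=(S_u)_q$ and $m=\mu=u$. If (1) fails, $N^p$ vanishes on $\psi^{a,\beta}\cM_q$ near $z^o$, so (2) fails for small $\Omega$. Only finitely many triples $(a,\beta,p)$ are concerned, so one $\Omega$ suits them all.

Assume (1), and work with stalks at $z^o$. The section $m$ generates $\cM_q$ over $\cD_{X_q}[\tau^{-1}]$, and the projection $\cM_q\to\psi^{a,\beta}\cM_q$ is onto. By \eqref{eq:split}, the $m_j^{a,\beta}$ therefore generate $\psi^{a,\beta}\cM_q$ over $\cD_Z[N]$. The same holds for the $\mu_k^{a,\beta}$ on the conjugate side. If the germs $\psi^{a,\beta}S(N^{p'}m_j^{a,\beta},\mu_k^{a,\beta})$ vanished for all $j,k$ and all $p'\geq p$, then by \eqref{eq:adj} the image of $N^p$ would lie in the left kernel of $\psi^{a,\beta}S$. This contradicts Theorem \ref{th:nondeg}.
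\end{proof}

\section{Hermitian duality and specialization in any codimension}\label{sec:sp}

Let now $X$ be any complex manifold and $Y\subset X$ a closed submanifold. Let $\wt X$ be the deformation to the normal bundle, with its maps $\varpi:\wt X\to X$ and $t:\wt X\to\CC$. We have $t^{-1}(0)=T_YX$ and $t^{-1}(\CC^*)=X\times\CC^*$. In coordinates where $Y=\{y=0\}$, we have $\varpi(x,y,t)=(x,ty)$. Following Verdier \cite{V}, put $\wt\cM=(\varpi^*\cM)[t^{-1}]$ and define the specialization of $\cM$ as the holonomic module
\[
\Sp_Y\cM=\bigoplus_{0\leq\reel\beta<1}\psi^\beta\wt\cM
\]
on $T_YX$. For a hypersurface, it encodes the nearby and vanishing cycles with $\can$ and $\Var$.

\begin{theorem}\label{th:sp}
For holonomic $\cM$, there is a functorial isomorphism
\[
\Sp_{\ov Y}C_X\cM\isom C_{T_YX}\Sp_Y\cM.
\]
If $u=\mu(m)$ with $m\in\cM$ and $\mu\in C_X\cM$, then $u(x,ty)$ has an expansion \eqref{eq:series} as $t\to0$, without ramification and with $a=0$ only. Its coefficients are the values of the corresponding pairing given by \eqref{eq:exp}.
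\end{theorem}

\begin{proof}
Let $S$ be the tautological pairing between $\cM$ and $\cN=C_X\cM$. Since a distribution $u$ has locally finite order, $u(x,ty)$ is moderate along $t=0$. So $S$ induces a moderate pairing $\wt S$ between $\wt\cM$ and $\wt\cN$.

We check that $\wt S$ is nondegenerate on $X\times\CC^*$. Let $\sum_if_i\otimes m_i$ be a germ in its left kernel at a point where $t=t_0$, and write $f_i=\sum_kf_{i,k}(t-t_0)^k$ with $f_{i,k}\in\cO_X$. For all $\mu$ we have $\sum_if_iS(m_i,\mu)=0$, hence $S(\sum_if_{i,k}m_i,\mu)=0$ for every $k$. Thus $\sum_if_{i,k}m_i=0$ for every $k$. The germ is then zero, by Krull's intersection theorem in the finitely generated module $\cO_{X\times\CC^*}\otimes\sum_i\cO_Xm_i$. The right kernel vanishes for the same reason.

The left side of \eqref{eq:psiS} involves only the function $t$, and not a local product structure. The pairings $\psi^\beta\wt S$ are therefore defined on all of $T_YX$, and they are nondegenerate by Theorem \ref{th:nondeg}. This gives the isomorphism.

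Finally, in $\wt\cM$ we have
\[
1\otimes\partial_{y_i}m=t^{-1}\partial_{y_i}(1\otimes m),\qquad\theta(1\otimes m)=\textstyle\sum_iy_i\partial_{y_i}(1\otimes m).
\]
So the inverse images of local generators of $\cM$ generate a lattice stable by $\theta$, and similarly for $\wt\cN$. We conclude by Theorems \ref{th:LT} and \ref{th:exp}.
\end{proof}

\begin{remark}
Corollary \ref{cor:BM} does not extend as it stands to a base of dimension two, even in the regular case. For $u=\delta(y_1z-y_2)$ on $\CC\times\CC^2$ and a test form $\varphi=\varphi_0(z)\,dA\neq0$, the fibre integral is $w(y)=|y_1|^{-2}\varphi_0(y_2/y_1)$, and $w(ty)=|t|^{-2}w(y)$. Suppose that $w$ were a combination of holonomic distributions with $C^\infty$ coefficients near $0$. Theorem \ref{th:sp} for $Y=\{0\}$ and Taylor's formula would give an expansion of $w(ty)$ with holonomic coefficients, so $w$ itself would be holonomic. It would then be real analytic outside a proper complex analytic subset of a ball. This is impossible, since $w$ vanishes on one open cone and is nonzero on another. A statement over such a base must therefore allow modifications of the base; we do not address this here.
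\end{remark}

\end{document}
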